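\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Sf}{\operatorname{Sf}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Reidemeister moves for all compact surfaces]{Diagrams and Reidemeister moves for all compact surfaces in closed orientable 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the non-split hypothesis from Matsuzaki's Reidemeister theorem for compact surfaces in $S^3$. Once the sides of a diagram are labelled by the complementary regions they face, the same moves characterize ambient isotopy of arbitrary compact surfaces. We determine and count the labels that occur. With handle slides added, the theorem holds in every closed orientable irreducible 3-manifold. With an auxiliary link and finitely many further moves, it extends to every closed orientable 3-manifold.
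\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}
Reidemeister's theorem~\cite{Re} turns isotopy of links into a combinatorial relation between diagrams, and it has counterparts for spatial graphs~\cite{Ka} and handlebody-knots~\cite{Is}.
Matsuzaki~\cite{Ma} proved such a theorem for \emph{non-split} compact surfaces in $S^3$.
One punctures each closed component of a surface $S$ and draws a trivalent spine of the resulting surface $F$, together with its half twists.
The non-split hypothesis guarantees that the missing disks can be restored in only one way.
For split surfaces this fails badly: one diagram can come from $2^n(n+1)^{n-2}$ pairwise non-isotopic unions of $n$ tori (Example~\ref{EX:tori}).

In this paper we identify exactly what is lost by puncturing.
It is a finite partition, which records which sides of $F$ face the same component of the complement of $S$.
In Section~\ref{SEC:capping} we show that this partition determines the missing disks (Theorem~\ref{THM:reconstruction}), and we characterize and count the partitions that occur (Theorem~\ref{THM:realization}).
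Both results hold in any closed orientable 3-manifold, for disks that avoid a fixed, possibly empty, link with irreducible complement.

In Section~\ref{SEC:diagram} we attach the partition to a diagram as a label, and state Reidemeister theorems for all compact surfaces in a closed orientable irreducible 3-manifold (Theorems~\ref{THM:unoriented} and~\ref{THM:oriented}).
The surfaces may be split or one-sided, and may have sphere and disk components.
For $S^3$ the moves are those of~\cite{Ma}.
The proofs are in Section~\ref{SEC:proof}.

In a reducible manifold no finite label is sufficient in general.
In Section~\ref{SEC:axis} we draw the surface together with a link that pierces it, and obtain a Reidemeister theorem for all compact surfaces in all closed orientable 3-manifolds (Theorem~\ref{THM:general}).
This generality has a price. Two of the moves may always be applied in one direction, but in the other direction one has to check that the result still represents a surface. The check is algorithmic.

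We now describe the relation to earlier work.
For surfaces in $S^3$ without closed components, the Reidemeister theorem is due to Bobtcheva and Piergallini~\cite[Proposition~1.3.8]{BP} and to Matsuzaki, and it underlies the invariants in~\cite{Ar,IMM,SZ}.
Bellettini, Beorchia and Paolini~\cite{BBP} give complete moves for closed, possibly split, surfaces in $\mathbb R^3$, using a different kind of diagram, the apparent contour.
The tree of complementary regions of a closed surface in $S^3$, and the decomposition of the surface into non-split surfaces by grafting, appear in work of Bellettini, Paolini and Wang~\cite{BPW}.
Section~\ref{SEC:capping} uses the same decomposition; what we add is that it can be recovered from the punctured surface and the partition.
In general 3-manifolds, diagrams and moves are known for links~\cite{Br}, for annuli and M\"obius bands~\cite{Pe}, and for ribbon graphs~\cite[Theorem~4.3]{BCG}.
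Our Lemma~\ref{LEM:ribbon} is of this known type.
The new content of our theorems lies in the treatment of closed components.

\section{Cappings of a surface with boundary}\label{SEC:capping}
We work in the smooth category and round corners without comment.
Throughout, $M$ is a closed connected oriented 3-manifold.
\emph{Isotopic} means ambient isotopic, and an isotopy \emph{rel} $Z$ fixes $Z$ pointwise.
For a 3-ball $B$ we write $\widehat B=B\cup B_\infty$ for the 3-sphere obtained by attaching a second ball.
We use Alexander's theorem that a sphere in $S^3$ bounds a ball on each side, and Dehn's lemma (see~\cite{He}).
We also use the \emph{disk theorem}: two orientation-preserving embeddings of a ball in a connected oriented 3-manifold without boundary differ by a compactly supported isotopy~\cite[Chapter~8]{Hi}.

In this section $K\subset M$ is a link, possibly empty, such that $N:=M\setminus K$ is irreducible.
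A set \emph{lies in a ball} if it is contained in the interior of a ball in $N$.
If $N\not\cong S^3$, each sphere in $N$ bounds exactly one ball in $N$.

As in~\cite{Ma}, a \emph{surface with boundary} is a compact surface without closed components.
Let $F\subset M$ be one, transverse to $K$ and with $\partial F\cap K=\emptyset$.
Then $N\setminus F$ is connected.
A \emph{side} of $F$ is a component of its unit normal bundle, so each component of $F$ has one or two sides.
Fix a union $c$ of components of $\partial F$.

\begin{Def}
A \emph{capping} of $(F,c)$ is a disjoint union $\delta$ of disks in $N$ such that $\delta\cap F=\partial\delta=c$ and $S=F\cup\delta$ is a smooth surface.
A \emph{region} of $S$ is a component of $M\setminus S$.
\end{Def}

Each side of $F$ faces one region.
We call $F$ \emph{local} if $N\not\cong S^3$ and $F$ lies in a ball.
In that case exactly one region is contained in no ball in $N$ (Lemma~\ref{LEM:balls}(3) below), and we call it the \emph{root}.
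Let $I(F)$ be the set of sides of $F$, together with a symbol $*$ if $F$ is local.
We say that $*$ faces the root.
Let $\Pi(\delta)$ be the partition of $I(F)$ in which two elements share a block when they face the same region.

\begin{thm}\label{THM:reconstruction}
Two cappings $\delta$ and $\delta'$ of $(F,c)$ satisfy $\Pi(\delta)=\Pi(\delta')$ if and only if there is a diffeomorphism $h$ of $M$, isotopic to the identity, with $h|_{F\cup K}=\mathrm{id}$ and $h(\delta)=\delta'$.
\end{thm}

The isotopy from the identity to $h$ is allowed to move $F$.
The proof needs two lemmas.
A ball $B\subset N$ \emph{isolates the piece} $E=F\cap B$ if $\partial B\cap F=\emptyset$, $E\ne\emptyset$ and $\widehat B\setminus E$ is irreducible.
Part~(1) of the first lemma is proved as in~\cite[Proposition~5.1]{Ma}.

\begin{lemma}\label{LEM:irreducible}
\begin{enumerate}
\item If $N\setminus F$ is irreducible, any two cappings are isotopic rel $F\cup K$.
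\item Suppose that $N\not\cong S^3$ and that $B$ isolates $E$. If a ball $B'\subset N$ meets $E$ and $\partial B'\cap E=\emptyset$, then $B'$ is isotopic to $B$ rel $E\cup K$. In particular $E\subset B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We view the cappings $\delta,\delta'$ as systems of proper disks in the exterior of $F$ in $N$, with the same boundary and with interiors meeting in finitely many transverse circles.
An innermost disk on $\delta$ and the disk on $\delta'$ with the same boundary together bound a ball.
Isotopy across this ball reduces the number of circles.
When no circle is left, corresponding disks cobound balls. These balls are disjoint, since each disk reaches the boundary of the exterior.
We move $\delta'$ to $\delta$ across them.

(2) The sphere $\partial B$ cuts $N\setminus E$ into two parts. They are the irreducible manifolds $\widehat B\setminus E$ and $N$, each with a ball removed.
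In such a part, a proper disk with boundary on $\partial B$ cuts off a ball.
Applying this to innermost disks of $\partial B'$, we isotope $\partial B'$ off $\partial B$.
Now $\partial B'$ either bounds a ball in one of the parts or is parallel to $\partial B$.
The first case is impossible, because the only ball in $N$ bounded by $\partial B'$ meets $E$.
\end{proof}

\begin{lemma}\label{LEM:balls}
Let $S=F\cup\delta$ for a capping $\delta$. The case $c=\emptyset$, $S=F$ is included.
\begin{enumerate}
\item If $N\setminus F$ is reducible, some ball $B$ with $\partial B\cap S=\emptyset$ isolates a piece of $F$.
\item If $B\subset N$ is a ball with $\partial B\cap S=\emptyset$ and $S\setminus B$ lies in a ball, then $S$ lies in a ball.
\item If $F$ is local, then $S$ lies in a ball $B$. The region containing $M\setminus B$ is the only region contained in no ball in $N$.
\end{enumerate}
\end{lemma}

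\begin{proof}
(1) Take a sphere in $N\setminus F$ that bounds no ball there.
Compressing it along an innermost disk of $\delta$ gives two spheres, at least one of which has the same property.
By repetition we find such a sphere disjoint from $S$.
Hence there is a ball $B\subset N$ with $\partial B\cap S=\emptyset$ and $E=F\cap B\neq\emptyset$.
Choose $B$ so that $E$ has as few components as possible.
If $\widehat B\setminus E$ were reducible, the same procedure would give a sphere in $\widehat B\setminus(S\cap B)$ with components of $E$ on both sides.
We could move it off $B_\infty$ by an isotopy rel $S\cap B$. It would then bound a ball in $B$ contradicting minimality.

(2) We may assume that $\emptyset\neq S\setminus B\subset\Int B_0$ for a ball $B_0$.
The component of $N\setminus(S\setminus B)$ containing $B$ meets $\Int B_0$.
By the disk theorem, an isotopy rel $S\setminus B$ carries $B$ into $\Int B_0$.

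(3) We prove the first claim by induction on the number of components of $F$.
If $F\neq\emptyset$, then $N\setminus F$ is reducible because $N\not\cong S^3$.
Take a ball as in~(1), apply the induction hypothesis to the part of $S$ outside it, and use~(2).

Now let $S\subset\Int B$. All regions but one are contained in $B$.
If $M\setminus B$ were contained in a ball in $N$, then $K$ would be empty and $M\setminus\Int B$ would be a ball by Alexander's theorem. This would give $N\cong S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:reconstruction}]
A diffeomorphism $h$ as in the statement preserves each side of $F$ and takes root to root. This proves the ``if'' part.

Suppose that $\Pi(\delta)=\Pi(\delta')$ and $F\neq\emptyset$. Put $S=F\cup\delta$ and $S'=F\cup\delta'$.
The common partition matches the regions of $S$ with those of $S'$.
If $N\cong S^3$, replace $K=\emptyset$ by a tiny unknot close to an interior point of $F$.
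The new $N$ is an open solid torus, $F$ is local, and for both cappings $*$ joins the block of the side on which the unknot lies.
So we may assume that $N\not\cong S^3$.

We use induction on the number of components of $F$.
By Lemma~\ref{LEM:irreducible}(1) we may assume that $N\setminus F$ is reducible.
Take $B$ as in Lemma~\ref{LEM:balls}(1), and put $E=F\cap B$ and $F^-=F\setminus E$.
Write $S=S_E\sqcup S^-$ and $S'=S'_E\sqcup S'^-$ accordingly.
Let $R$ be the region of $S$ containing $\partial B$, and let $R'$ be the matching region of $S'$.
Both are faced by some side $\sigma$ of $E$.
Both are also faced by some $\tau\in I(F^-)$, namely a side of $F^-$ if $F^-\ne\emptyset$, and $*$ otherwise.

\smallskip
\textbf{Step 1:} \emph{there is a ball $B'\subset N$ with $\partial B'\subset R'$ and $B'\cap S'=S'_E$.}

If $F^-=\emptyset$, then $R$ and $R'$ are the roots, and Lemma~\ref{LEM:balls}(3) provides $B'$.
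Suppose that $F^-\neq\emptyset$.
Then $R$ is the only region of $S$ adjacent to both $S_E$ and $S^-$.
Hence $R'$ is the only region of $S'$ adjacent to both $S'_E$ and $S'^-$.

Colour $B$ black and $M\setminus B$ white.
Compress $\partial B$ repeatedly along innermost disks of $\delta'$. Each time, keep both spheres and reverse the colour in the thin neighbourhood of the compressing disk.
In the end, black and white are separated by finitely many disjoint spheres in $N\setminus S'$.
No point of $F$ has changed colour, so $S'_E$ is black and $S'^-$ is white.

Each region of $S'$ other than $R'$ is adjacent to components of one colour only. Repaint the whole region in that colour.
This discards the spheres outside $R'$.
If more than one sphere remains, two of them are joined by an arc in the connected manifold $R'\setminus K$ whose interior misses all the spheres.
Tube them together along this arc and reverse the colour inside the tube.
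By repetition we reach a single sphere in $R'\setminus K$ that separates $S'_E$ from $S'^-$.
Let $B''$ be the ball it bounds in $N$.
If $S'_E\subset B''$, we take $B'=B''$.

Otherwise $S'^-\subset B''$. Then $F^-$ is local, and so is $F$ by Lemma~\ref{LEM:balls}(2).
A region of $S'$ other than $R'$ is either contained in $B''$ or matched with a region of $S$ contained in $B$.
In neither case is it the root, so $R'$ is the root.
Choose a ball $B'$ with $S'\subset\Int B'$.
Then $B''$ and $M\setminus B'$ lie in the same region of $S'_E$.
By the disk theorem we can move $B'$ off $B''$ by an isotopy rel $S'_E\cup K$.
Now $B'\cap S'=S'_E$. The region containing $\partial B'$ is adjacent to both $S'_E$ and $S'^-$, so it is $R'$.

\smallskip
\textbf{Step 2:} \emph{there is an orientation-preserving diffeomorphism $g:B\to B'$ with $g|_E=\mathrm{id}$ and $g(S_E)=S'_E$.}

By Lemma~\ref{LEM:irreducible}(2), some diffeomorphism $f$ isotopic to the identity rel $E$ takes $B'$ to $B$.
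The surfaces $S_E$ and $f(S'_E)$ are both obtained by capping $E$ in $\widehat B$.
By Lemma~\ref{LEM:irreducible}(1) applied in $\widehat B$, there is a diffeomorphism $\varphi$ of $\widehat B$, isotopic to the identity rel $E$, with $\varphi(S_E)=f(S'_E)$.
The sets $R\cap B$ and $R'\cap B'$ are connected, since $\partial B$ and $\partial B'$ are.
So for both $S_E$ and $f(S'_E)$, the ball $B_\infty$ lies in the region faced by $\sigma$.
Thus $\varphi(B_\infty)$ and $B_\infty$ lie in the same region of $f(S'_E)$.
By the disk theorem we may assume that $\varphi$ is the identity on $B_\infty$.
Put $g=f^{-1}\circ\varphi|_B$.

\smallskip
\textbf{Step 3:} \emph{construction of $h$.}

The regions of $S^-$ arise from those of $S$ by uniting the regions on the two sides of each component of $S_E$, and likewise for $S'$.
By Lemma~\ref{LEM:balls}(2), $F^-$ is local exactly when $F$ is, and then the new root contains the old one.
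So the two cappings of $F^-$ have the same partition.
By induction there is $h^-$, isotopic to the identity, with $h^-|_{F^-\cup K}=\mathrm{id}$ and $h^-(S^-)=S'^-$.

Both $h^-|_B$ and $g$ are orientation-preserving embeddings of $B$ into the region of $S'^-$ faced by $\tau$, and both miss $K$.
The disk theorem gives $h^+$, isotopic to the identity rel $S'^-\cup K$, with $h^+\circ h^-|_B=g$.
Then $h=h^+\circ h^-$ is the identity on $F\cup K$ and takes $S$ to $S'$.
\end{proof}

We turn to the question of which partitions occur. Assume that $F\ne\emptyset$.
There is a decomposition
\begin{equation}\label{EQ:pieces}
F=F_0\sqcup F_1\sqcup\dots\sqcup F_k
\end{equation}
in which $N\setminus F_0$ is irreducible and $F_1,\dots,F_k$ are isolated by disjoint balls $B_1,\dots,B_k$.
Indeed, if $N\setminus F$ is reducible, isolate one piece by Lemma~\ref{LEM:balls}(1), decompose the rest by induction, and move the other balls off the first by the disk theorem.
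If $N\cong S^3$, this procedure ends with $F_0\neq\emptyset$, and we make that part of the requirement.
If $N\not\cong S^3$, then $F$ is local exactly when $F_0=\emptyset$.

Put $N_0=N$ and $I_0=I(F_0)$.
For $j\ge1$, put $N_j=\widehat B_j$ and let $I_j$ be the set of sides of $F_j$.
Thus $I(F)=I_0\sqcup\dots\sqcup I_k$.
If $(F_j,c\cap F_j)$ has a capping in $N_j$, the resulting partition $\Pi_j$ of $I_j$ is independent of the capping by Lemma~\ref{LEM:irreducible}(1).
Let $r_j$ be its number of blocks.

\begin{Def}
A partition $\Pi$ of $I(F)$ is \emph{tree-like} if it restricts to $\Pi_j$ on each $I_j$, and the bipartite graph joining each index $j\in\{0,\dots,k\}$ to the blocks of $\Pi$ that meet $I_j$ is a tree.
\end{Def}

\begin{thm}\label{THM:realization}
A capping of $(F,c)$ exists if and only if each circle of $c$, pushed off $F$ in the outward direction tangent to $F$, is null-homotopic in $N\setminus F$.
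In that case all $\Pi_j$ are defined, and the partitions of the form $\Pi(\delta)$ are exactly the tree-like ones.
Their number is
\[
r^{\,k-1}\,r_0r_1\cdots r_k,\qquad\text{where } r=r_0+\dots+r_k-k .
\]
\end{thm}

\begin{proof}
The homotopy condition is clearly necessary. Assume that it holds.
There are maps $N\setminus F\to N_j\setminus F_j$ that are the identity near $F_j$: the inclusion for $j=0$, and a map sending the outside of $B_j$ into $B_\infty$ for $j\ge1$.
So the push-offs of $c\cap F_j$ are null-homotopic in $N_j\setminus F_j$.
By Dehn's lemma they bound disks in the exterior of $F_j$, and innermost circle surgery makes these disks disjoint.
Hence $\Pi_j$ is defined.

We prove the second claim, and with it the existence of a capping, by induction on $k$. The case $k=0$ is clear.

Let $\Pi$ be tree-like, and choose an index $j\geq1$ farthest from $0$ in its tree.
Then $\Pi$ is obtained from $\Pi_j$ and a tree-like partition $\Pi^-$ for $F^-=F\setminus F_j$ by uniting one block of each.
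Cap $F_j$ in $\widehat B_j$, and cap $F^-$ in $N$ with partition $\Pi^-$.
The manifolds $\widehat B_j\setminus F_j$ and $N\setminus F^-$ are connected.
By the disk theorem we can therefore isotope the two cappings, rel $F_j$ and rel $F^-\cup K$ respectively, so that $B_\infty$ and $B_j$ lie in the regions of the two chosen blocks.
Their union is a capping of $F$ with partition $\Pi$.

Conversely, let $\delta$ be a capping.
As $k\geq1$, the manifold $N\setminus F$ is reducible. Take a ball $B$ isolating a piece $E$ as in Lemma~\ref{LEM:balls}(1).
If $N\not\cong S^3$, then $B$ misses $F_0$ because $N\setminus F_0$ is irreducible.
So $B$ meets some $F_j$ with $j\ge1$. Lemma~\ref{LEM:irreducible}(2), applied to both $B$ and $B_j$, shows that $E=F_j$ and that $B$ is isotopic to $B_j$ rel $F_j$.
If $N\cong S^3$, no sphere disjoint from $F$ separates $E$ or any $F_j$, so again $E=F_j$. Here all pieces play the same role, and we may renumber them so that $j\ge1$.
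In both cases, since $\partial B$ misses $F\cup\delta$, the partition $\Pi(\delta)$ arises by uniting one block of $\Pi_j$ with one block of the partition of a capping of $F\setminus F_j$.
By induction it is tree-like.

For the count, let $k\geq1$ and put $w_0=r_0$ and $w_j=r_j-1$ for $j\ge1$, so that $\sum w_j=r$.
A tree-like partition is specified by three choices.
First, for each $j\ge1$, choose the block of $\Pi_j$ that leads towards the index $0$. This gives $r_1\cdots r_k$ possibilities.
Second, choose a tree on $\{0,\dots,k\}$ rooted at $0$, with parent function $\pi$.
Third, for each $j\ge1$, unite the chosen block of $\Pi_j$ with one of the $w_{\pi(j)}$ unchosen blocks of $\Pi_{\pi(j)}$.
The weighted form of Cayley's formula gives $\sum_\pi\prod_{j\ge1}w_{\pi(j)}=w_0r^{k-1}$, and the result follows.
\end{proof}

\begin{cor}\label{COR:algorithm}
Given triangulated $M$, $K$, $F$ and $c$ as above, one can list algorithmically the partitions realized by cappings.
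\end{cor}

\begin{proof}
Irreducibility of a compact orientable 3-manifold is decidable, and balls can be recognized~\cite{Mt}.
So a search through subdivisions finds a decomposition~\eqref{EQ:pieces}.
The exterior of a non-empty $F_j$ in $N_j$ is Haken or a ball, and its group has solvable word problem~\cite{Wa}.
Thus we can decide whether each $F_j$ has a capping in $N_j$.
If so, a second search finds these cappings and hence the $\Pi_j$.
\end{proof}

\begin{ex}\label{EX:tori}
Take $n$ pairwise inequivalent non-trivial knots in disjoint balls in $S^3$. Let $F$ consist of the boundaries of their tubular neighbourhoods, each punctured once, and let $c=\partial F$.
Here $k=n-1$ and every $r_j$ is $2$, so there are $2^n(n+1)^{n-2}$ partitions.
The corresponding closed surfaces are pairwise non-isotopic. Indeed, an isotopy preserves the knot type of each torus and its solid torus side, and therefore preserves the partition.
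\end{ex}

\section{A labelled diagram of a compact surface}\label{SEC:diagram}
Fix a Heegaard diagram $(\Sigma;\alpha_1,\dots,\alpha_g;\beta_1,\dots,\beta_g)$ of $M$.
We identify the complement of the cores of the two handlebodies with $\Sigma\times\mathbb R$, preserving orientation, so that the $\alpha_i$ bound disks below and the $\beta_i$ above.
For $M=S^3$ we take $\Sigma=S^2$ and $g=0$.

A \emph{ribbon diagram} $D$ is a diagram on $\Sigma$ of a trivalent graph, possibly with circle components, together with finitely many signed points on its edges and finitely many isolated \emph{dots}.
It gives a surface with boundary $\Sf(D)\subset M$.
The graph is thickened horizontally, a point of sign $+1$ or $-1$ becomes a right-handed or left-handed half twist, and a dot becomes a small disk.
We call the signed points \emph{half twists}.

\begin{Def}
We use the following moves and their inverses. The moves R0--R6 are those of~\cite{Ma}.
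\begin{itemize}
\item[R0:] Cancel adjacent half twists of opposite signs, or slide a half twist through a crossing.
\item[R1:] Replace a curl of sign $\varepsilon$ by two half twists of sign $\varepsilon$.
\item[R2:] The second Reidemeister move.
\item[R3:] The third Reidemeister move.
\item[R4:] Turn a vertex over about one of its edges. The other two edges acquire a crossing, and each of the three acquires the half twist caused by the rotation.
\item[R5:] Pass a strand over or under a vertex.
\item[R6:] Perform an IH-move on an edge without crossings or half twists.
\item[R$\omega$:] Cancel two consecutive curls of opposite signs.
\item[H:] Band-sum an edge with an adjacent parallel copy of some $\alpha_i$ (resp.\ $\beta_i$). The new arc passes under (resp.\ over) every strand it meets.
\end{itemize}
Diagrams are considered up to isotopy of $\Sigma$, and the positions of the dots are immaterial.
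\end{Def}

For $M=S^3$ there are no H moves.
In the rest of this section $M$ is irreducible, and we apply Section~\ref{SEC:capping} with $K=\emptyset$.

\begin{Def}
A \emph{labelled diagram} consists of a ribbon diagram $D$, a set of components of $\Sf(D)$ with connected boundary, which are \emph{marked as closed}, and a partition $\Pi$ of $I(\Sf(D))$.
Let $c$ be the boundary of the marked components.
The labelled diagram is \emph{admissible} if $\Pi=\Pi(\delta)$ for some capping $\delta$ of $(\Sf(D),c)$.
It is then a \emph{diagram of} every surface isotopic to $\Sf(D)\cup\delta$ for such a $\delta$.
\end{Def}

To draw $\Pi$, one names its blocks and writes on each edge the names of its upper and lower sides. The two names are interchanged at each half twist.
A dot carries an unordered pair of names.
If $*$ is present, its name is singled out; this never happens in $S^3$.
Each move is induced by an evident isotopy of $\Sf(D)$, which carries the marks and the partition along and preserves admissibility.
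Theorem~\ref{THM:realization} describes the admissible labelled diagrams.

\begin{thm}\label{THM:unoriented}
Let $M$ be irreducible. Every compact surface in $M$ has a diagram.
For diagrams $D$ and $D'$ of compact surfaces $S$ and $S'$, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] $S$ is isotopic to $S'$ in $M$.
\item[(b)] A finite sequence of the moves R0--R6 and H takes the labelled diagram $D$ to $D'$.
\end{enumerate}
\end{thm}

By a diagram of an \emph{oriented} surface we mean one without half twists, whose upper side is the positive side. Its dots carry ordered pairs of names.

\begin{thm}\label{THM:oriented}
Let $M$ be irreducible. Every oriented compact surface in $M$ has a diagram.
For diagrams $D$ and $D'$ of oriented compact surfaces $S$ and $S'$, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] $S$ is isotopic to $S'$ as an oriented surface.
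\item[(b)] A finite sequence of the moves R$\omega$, R2, R3, R5, R6 and H takes the labelled diagram $D$ to $D'$.
\end{enumerate}
For $M=S^3$, the moves R2, R3, R5 and R6 on $S^2$ suffice.
\end{thm}

\begin{rmk}
Let $M=S^3$.
By Theorem~\ref{THM:realization}, the marks determine the partition exactly when $k=0$ or $r=1$, that is, when the surface is non-split or has no closed component.
These are the two cases treated in~\cite[Theorems~3.4, 3.5, 5.2 and~5.3]{Ma}.
The marks, which are left implicit there, are needed even for connected surfaces, to tell a torus from a punctured torus.
\end{rmk}

\section{The proofs of Theorems~\ref{THM:unoriented} and~\ref{THM:oriented}}\label{SEC:proof}
Since $\Sf(D)$ may have symmetries that permute its sides, it is not enough to find some sequence of moves between two ribbon diagrams. We need one that follows a given isotopy.

A \emph{ribbon graph} is a surface in $M$ together with a graph of which it is a regular neighbourhood.
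Up to isotopy it is determined by the graph and the field of tangent planes along it.
For use in Section~\ref{SEC:axis}, the next lemma allows $M$ to be reducible and graphs to have univalent vertices, called \emph{free ends}. These require one more move:
\begin{itemize}
\item[E0:] Retract a free end through a crossing or a half twist.
\end{itemize}
The proof is the usual general position argument; compare~\cite[Lemma~4.2]{Ma} and~\cite[Theorem~3]{vdV}.

\begin{lemma}\label{LEM:ribbon}
Every ribbon graph in $M$ with vertices of valence $1$ or $3$ is isotopic to one given by a diagram.
An isotopy between the ribbon graphs of two diagrams yields a sequence of the moves R0--R5, H and E0 that induces the same correspondence of edges and of sides.
\end{lemma}

\begin{proof}
A generic graph misses the cores of the handlebodies.
Project it to $\Sigma$ and put a half twist at each point where the tangent plane is vertical, with the sign given by the sense in which the plane turns. This is the required diagram.

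In a generic isotopy the graph meets the cores at finitely many moments, each time with an edge crossing an edge of a core.
Near such a moment we can arrange that the moving arc and its band lie in a disk dual to that edge of the core. This disk is bounded by a copy of some $\alpha_i$ or $\beta_i$, and the diagram changes by H.

At all other times the graph lies in $\Sigma\times\mathbb R$. We may keep the three edges at each trivalent vertex at equal angles.
The diagram then changes by isotopy of $\Sigma$, except for finitely many events of the following kinds.
\begin{itemize}
\item Two points with vertical plane appear or disappear, or one passes a crossing: R0.
\item An edge has a vertical tangent line: R1, combined with R0.
\item The projection has a self-tangency or a triple point: R2 or R3.
\item The plane at a trivalent vertex becomes vertical, so that the vertex turns over: R4, combined with R0.
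\item A trivalent vertex passes a strand: R5, combined with R2.
\item A free end passes a strand, or its plane becomes vertical: E0.
\end{itemize}
These moves follow the isotopy, so they induce the same correspondence.
\end{proof}

We also use the following result of~\cite[Theorem~2.1]{Ma} (compare~\cite{Ha}).

\begin{thm}\label{THM:IH}
On a connected surface with boundary other than a disk, trivalent spines exist, and any two are connected by isotopies and finitely many IH-moves.
\end{thm}

\subsection{The proof of Theorem~\ref{THM:unoriented}}

\begin{prop}\label{PROP:tracked}
Let $D$ and $D'$ be ribbon diagrams, and let $h$ be a diffeomorphism isotopic to the identity with $h(\Sf(D))=\Sf(D')$.
Then some sequence of the moves R0--R6 and H from $D$ to $D'$ induces the same bijection of sides as $h$.
\end{prop}

\begin{proof}
Dots may be permuted and turned over freely, so we may ignore the disk components.
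Let $G$ and $G'$ be the graphs of $D$ and $D'$.
By Theorem~\ref{THM:IH}, the spines $h(G)$ and $G'$ of $\Sf(D')$ are connected by isotopies and IH-moves.
Each IH-move can be made in a small disk of the surface.
After an isotopy of $M$, this disk is horizontal and no other part of the spine lies above or below it.
The spines before and after the move then have diagrams that differ by R6.
Between these steps the ribbon graph changes by isotopy, and Lemma~\ref{LEM:ribbon} applies.
Every step respects the identification of sides given by $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:unoriented}]
Given $S$, remove an open disk from each closed component.
By Theorem~\ref{THM:IH} and Lemma~\ref{LEM:ribbon}, the remaining surface is $\Sf(D)$ after an isotopy.
The removed disks form a capping and supply the label.

Now write $S=F\cup\delta$ and $S'=F'\cup\delta'$, where $F=\Sf(D)$ and $F'=\Sf(D')$.

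Assume (b). The moves give a diffeomorphism $h$, isotopic to the identity, that takes $F$ to $F'$ and respects marks and partitions.
So $h(\delta)$ and $\delta'$ are cappings of $F'$ with the same boundary and the same partition.
By Theorem~\ref{THM:reconstruction}, $h(S)$ is isotopic to $S'$.

Assume (a), and let $h$ be isotopic to the identity with $h(S)=S'$.
Both $h(\delta)$ and $\delta'$ consist of one disk in each closed component of $S'$.
They are therefore isotopic in $S'$, and the isotopy extends to $M$.
So we may assume that $h(\delta)=\delta'$ and $h(F)=F'$.
Then $h$ respects the marks, the partition of the sides, and the root if there is one.
Proposition~\ref{PROP:tracked} gives (b).
\end{proof}

\subsection{The proof of Theorem~\ref{THM:oriented}}
We store twists as small curls, a device used in~\cite{Tr} and~\cite{Ma}.

\begin{proof}[Proof of Theorem~\ref{THM:oriented}]
Consider a diagram $C$ of an oriented ribbon graph, with half twists allowed, in which the positive side faces upward at every vertex.
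On each edge or circle the signs add up to an even number $2m$.
Replace these half twists by $|m|$ small curls having the sign of $m$, and declare the upper side positive. Call the result $C^\flat$.
It represents the same oriented ribbon graph.
Curls slide through crossings by R2 and R3, and change sides by two R$\omega$ moves. So $C^\flat$ is well defined up to these moves.
Since any vertex can be turned face up, every oriented surface has a diagram.

The implication from (b) to (a) is proved as before. The diffeomorphism of Theorem~\ref{THM:reconstruction} is the identity on the punctured surface, so it respects orientations.

Assume (a). We follow the previous proof, displaying each IH-move with all vertices face up.
It remains to treat an isotopy of oriented ribbon graphs whose vertices face upward at its beginning and its end.
The vertices stay in $\Sigma\times\mathbb R$.
Along the path of a vertex, trivialize the tangent bundle of $M$ so that the upward direction is constant.
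The positive unit normal then describes a based loop in $S^2$.
Lift a null-homotopy of this loop to $SO(3)$, and apply the resulting rotations on small concentric spheres about the moving vertex.
This changes the isotopy, keeping its ends, into one in which the vertex always faces upward.

Lemma~\ref{LEM:ribbon} now gives a sequence of diagrams $C_i$ without R4 moves.
If $C_i$ and $C_{i+1}$ differ by R0 or R1, then $C_i^\flat$ and $C_{i+1}^\flat$ are related by R$\omega$, R2 and R3.
Any other move can be performed on $C_i^\flat$ after the curls have been slid away.
Components and their positive sides are matched as by the isotopy, so the labels agree. This proves (b).

On $S^2$, two consecutive curls of opposite signs are removed by R2, R3 and R5. One uses the Whitney trick if they lie on opposite sides of the edge, and sweeps an arc around the sphere otherwise~\cite[Lemma~4.4]{Ma}.
Neither operation affects the labels.
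\end{proof}

\section{A diagram of a surface in an arbitrary 3-manifold}\label{SEC:axis}
In $(S^1\times S^2)\mathbin{\#}(S^1\times S^2)$, embedded spheres represent infinitely many homology classes, yet each becomes a dot when punctured.
So Theorem~\ref{THM:unoriented} cannot be extended to all $M$ by a label with finitely many values.
We add a link to the picture instead.

Let $M$ be any closed connected oriented 3-manifold.
Fix a non-empty link $K$ with irreducible complement.
For example, take the binding of an open book~\cite{Al}; its complement is covered by $\mathbb R^3$.

\begin{Def}
A \emph{pinned diagram} is a ribbon diagram, without dots but with free ends allowed, in which a union of disjoint cycles representing a link isotopic to $K$ is distinguished.
This union is the \emph{axis}.
A vertex on the axis is a \emph{pin}, and the third edge at a pin is its \emph{leg}.
\end{Def}

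A pinned diagram gives a pair $(F,L)$, its \emph{realization}, as follows.
Discard the bands along the axis and keep their core $L$.
At each pin, let $u$ be the direction in which the leg leaves.
Tilt the end of the band of the leg about $u$ through a small negative angle (by the right-hand rule), and prolong it slightly beyond the pin.
The remaining bands form a surface with boundary $F$, which $L$ pierces transversally at the pins.
If a leg points east, then $L$ is above $F$ just north of the pin and below $F$ just south of it.

A \emph{label} consists of marks as before and a partition of the set of all sides of $F$ and all components of $L\setminus F$.
It is \emph{admissible} if, for some capping $\delta\subset M\setminus L$ of the marked components, the partition is the one given by the regions of $F\cup\delta$.
We then have a \emph{pinned diagram of} every surface isotopic to $F\cup\delta$.
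If $F$ is local in $M\setminus L$, the root is the region containing $L$. So the label always determines $\Pi(\delta)$.
By Theorem~\ref{THM:reconstruction}, applied with $L$ in place of $K$, an admissible pinned diagram determines its surface up to isotopy.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\draw[line width=2pt] (0,-1.3)--(0,1);
\draw (-1.1,0.5)--(-0.15,0.5) (0.15,0.5)--(1.1,0.5);
\node at (-0.9,0.72) {$e$};
\node at (0,-1.7) {$T_0$};
\end{scope}
\begin{scope}[xshift=3.1cm]
\draw[line width=2pt] (0,-1.3)--(0,1);
\draw (-1.1,0.5)--(-0.15,0.5) (0.15,0.5)--(1.1,0.5);
\draw (0.7,0.5) to[out=-90,in=0] (0,-0.15);
\fill (0,-0.15) circle (2.6pt);
\node at (-0.28,-0.15) {$p$};
\node at (0,-1.7) {$T_1$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\draw[line width=2pt] (0,-1.3)--(0,-0.93) (0,-0.67)--(0,1);
\draw (-1.1,-0.8)--(1.1,-0.8);
\draw (0.7,-0.8) to[out=90,in=0] (0,-0.15);
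\fill (0,-0.15) circle (2.6pt);
\node at (-0.28,-0.15) {$p$};
\node at (0,-1.7) {$T_1'$};
\end{scope}
\begin{scope}[xshift=9.3cm]
\draw[line width=2pt] (0,-1.3)--(0,1);
\draw (-1.1,0.5)--(-0.15,0.5) (0.15,0.5)--(1.1,0.5);
\draw (0.7,0.5) to[out=-90,in=0] (0,-0.15);
\draw (-0.8,0.5) to[out=-90,in=180] (0,-0.8);
\fill (0,-0.15) circle (2.6pt);
\fill (0,-0.8) circle (2.6pt);
\node at (-0.28,-0.15) {$p$};
\node at (0.28,-0.8) {$q$};
\node at (0,-1.7) {$T_2$};
\end{scope}
\end{tikzpicture}
\caption{Four local pictures. The axis is thick, and north is up.}\label{FIG:T}
\end{figure}

The new moves involve the pictures of Fig.~\ref{FIG:T}, which contain no half twists.
In $T_0$ an edge $e$, not on the axis, runs from west to east under the axis.
In $T_1$ a leg joins the eastern half of $e$ to a pin $p$ south of the crossing.
In $T_2$ a second leg joins the western half of $e$ to a pin $q$ south of $p$.
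The picture $T_1'$ is like $T_1$, except that $e$ passes south of $p$ and over the axis.

\begin{Def}\label{DEF:pinned_moves}
The moves on pinned diagrams are R0--R5, H and E0, the move R6 on edges with no pin as an endpoint, and the following, together with all inverses.
\begin{itemize}
\item[E1:] Attach a short edge with a free end to an edge not on the axis.
\item[A0:] Insert a half twist in the axis.
\item[A1:] Replace $T_1$ by $T_1'$.
\item[A2:] Replace $T_1$ by $T_0$, provided that $e$ belongs to an unmarked component.
\item[A3:] Replace $T_2$ by $T_0$.
\end{itemize}
The marks are retained, and so are the names of the sides and arcs outside the picture.
\end{Def}

\begin{thm}\label{THM:general}
Let $M$ be any closed connected oriented 3-manifold. Every compact surface in $M$ has a pinned diagram.
For pinned diagrams $D$ and $D'$ of compact surfaces $S$ and $S'$, these two conditions are equivalent:
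\begin{enumerate}
\item[(a)] $S$ is isotopic to $S'$ in $M$.
\item[(b)] $D$ and $D'$ are joined by a finite sequence of admissible pinned diagrams in which consecutive terms differ by a move of Definition~\ref{DEF:pinned_moves}.
\end{enumerate}
Every move other than the inverses of A2 and A3 automatically preserves admissibility.
\end{thm}

After an inverse A2 or A3 move, admissibility can be tested by Corollary~\ref{COR:algorithm}.
Indeed, $F$ then meets $L$. An arc of $L\setminus F$ lies in the region of the side at either of its ends. The region of a circle of $L\setminus F$ can be read from the capping of the piece $F_0$ found in that corollary.

We first interpret Fig.~\ref{FIG:T} in space.
Let $F$ contain a horizontal square $Z$, let $e$ and the legs lie in $Z$, and let $L$ run from north to south with small slope.
With our tilting convention, the realizations are as follows, up to isotopy:
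\begin{equation}\label{EQ:models}
\begin{array}{ll}
T_0: & L\text{ stays above }Z;\\
T_1,\ T_1': & L\text{ descends through }Z\text{ at }p;\\
T_2: & L\text{ descends through }Z\text{ at }p\text{ and rises through }Z\text{ at }q.
\end{array}
\end{equation}
The reversal at $q$ occurs because the leg there points west.
In particular, A1 changes only the spine.

Let $F$ be a surface with boundary and $Q\subset\Int F$ a finite set.
A \emph{$Q$-spine} is a graph with vertices of valence $1$ or $3$, possibly with circle components, such that $F$ is a regular neighbourhood of it and each point of $Q$ is a univalent vertex.
A \emph{swing} is the change from $T_1$ to $T_1'$ or back, with the axis erased and $p\in Q$.

\begin{lemma}\label{LEM:Qspine}
Any two $Q$-spines of $F$ are connected by isotopies rel $Q$, IH-moves, E1 moves and their inverses, and swings.
\end{lemma}

\begin{proof}
Let $Q=\emptyset$. Deleting edges with free ends reduces each component of a spine to a trivalent spine or, in a disk, to an arc.
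So the claim follows from Theorem~\ref{THM:IH}.

Let $Q=Q'\sqcup\{q\}$, and assume the claim for $Q'$.
If $G$ is a $Q'$-spine missing $q$, then $q$ lies in one of the annuli obtained by cutting $F$ along $G$.
Joining $q$ to an edge of $G$ by an arc in this annulus gives a $Q$-spine $G^+$.
The arc is unique up to isotopy if its foot may travel along the boundary of the annulus.
When the foot passes a trivalent vertex, $G^+$ changes by an IH-move.
When it passes a free end not in $Q'$, a short edge is deleted and attached again on the other side.
When it passes a point of $Q'$, the change is a swing.
So $G^+$ is well defined up to the moves of the lemma.
Up to one E1 move, every $Q$-spine has the form $G^+$, as one sees by shortening its edge at $q$.

Now connect two $Q'$-spines that miss $q$, using the induction hypothesis.
We may assume that each move takes place in a small disk missing $q$. It is then also a move on $G^+$, for a suitable choice of arc.
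We may also assume that during the isotopies the spine crosses $q$ finitely often, transversally and at interior points of edges.
If we choose short arcs just before and just after such a crossing, the two spines $G^+$ differ by a swing.
\end{proof}

\begin{prop}\label{PROP:pinned}
An isotopy between the realizations of two pinned diagrams yields a sequence of the moves R0--R6, H, E0, E1, A0 and A1 that induces the same correspondence of sides of $F$ and of components of $L\setminus F$.
\end{prop}

\begin{proof}
Let $L$ be transverse to $F$ and miss $\partial F$. Put $Q=F\cap L$ and let $G$ be a $Q$-spine.
We reverse the construction of the realization.
At each point of $Q$, turn the end of the band positively about $u$, through an angle in $(0,\pi)$, until it is tangent to $L$. Then attach bands along $L$.
This gives a ribbon graph on $G\cup L$ whose realization is isotopic to $(F,L)$.
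The construction can be carried out continuously along an isotopy of $(F,L,G)$, and its only ambiguity is the twisting of the bands along $L$.
By Lemma~\ref{LEM:ribbon}, an isotopy of $(F,L,G)$ is therefore realized by R0--R5, H, E0 and A0.

It remains to change $G$, for which we use Lemma~\ref{LEM:Qspine}.
As in Proposition~\ref{PROP:tracked}, each move of that lemma can be displayed in a small horizontal disk.
It then appears as R6, as E1 or, by~\eqref{EQ:models}, as A1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:general}]
Make $K$ transverse to $S$ and disjoint from $\partial S$, and remove from each closed component an open disk whose closure misses $K$.
The construction in the last proof, with Lemma~\ref{LEM:ribbon}, gives a pinned diagram of $S$.

Next we show that each move, other than the inverses of A2 and A3, turns a pinned diagram of $S=F\cup\delta$ into a pinned diagram of $S$.
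This proves the last sentence of the theorem. It also shows that (b) implies (a), because an admissible diagram determines its surface.
Only A2 and A3 change the isotopy class of $(F,L)$, and for them we use~\eqref{EQ:models}.

For A3, replace the part of $L$ from just before $p$ to just after $q$ by an arc running closely above the segment $pq\subset Z$.
This segment is disjoint from the compact set $\delta$, so the new link misses $\delta$.

For A2, the southern edge of $Z$ lies in $\partial F$.
Drag $L$ along the segment from $p$ to that edge and off $F$, inside a thin neighbourhood of the segment.
The component of $F$ is unmarked and hence disjoint from $\delta$, so again the new link misses $\delta$.

In both cases the new link $L^-$ is isotopic to $L$ in $M$, the pair $(F,L^-)$ realizes the new diagram, and $\delta$ induces the new label.

Finally assume (a).
After an isotopy we may suppose that $S=S'=F\cup\delta=F'\cup\delta'$, where $(F,L)$ and $(F',L')$, labelled by the regions of $S$, are isotopic to the labelled realizations of $D$ and $D'$.
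Both $L$ and $L'$ are isotopic to $K$.
Choose an isotopy $L_t$ from $L$ to $L'$ that is generic with respect to the fixed surface $S$.
Then $L_t$ is transverse to $S$ and misses $\partial S$, except at finitely many moments.
At each of these, either $L_t$ has one quadratic tangency with $\Int S$, or it crosses $\partial S$ once.

The points of $S$ met by the links $L_t$ form a compact set of dimension at most one.
So there is a union $\delta''$ of disks, one in each closed component of $S$, that misses every $L_t$.
Now $\delta$ is isotopic to $\delta''$ in $S\setminus L$, and $\delta'$ is isotopic to $\delta''$ in $S\setminus L'$.
These isotopies extend to $M$, preserving $S$ and the respective link.
Thus we may assume that $\delta=\delta'=\delta''$ and $F=F'$.

Between two exceptional moments, the pairs $(F,L_t)$ are related by isotopies of $M$ that preserve $S$.
By Proposition~\ref{PROP:pinned}, their labelled diagrams are related by moves.

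Near an exceptional moment, take oriented local coordinates and shift the time parameter, reversing it if necessary.
A tangency then has the form
\[
F=\{z=0\},\qquad L_t=\{x=0,\ z=y^2-t\},
\]
and a crossing of $\partial S$ has the form
\[
F=\{z=0,\ y\ge0\},\qquad L_t=\{x=0,\ z=y-t\}.
\]
For $t<0$, choose a spine that meets the coordinate ball in a single arc $e$, running from west to east, north of the origin.
For $t>0$, add legs to the new intersection points as in $T_2$ or $T_1$ respectively.
Move the ball to a standard position over a disk of $\Sigma$, with no other strand above or below it.
By~\eqref{EQ:models}, the two diagrams differ by A3 in the first case.
In the second case the component meets $\partial S$ and is therefore unmarked, so they differ by A2.

All the diagrams obtained are pinned diagrams of $S$, and hence are admissible. This proves (b).
\end{proof}

\end{document}
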